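# The sharp exponential threshold for spectral extremal graphs with an excluded minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhai, Fang and Lin proved that, for $n$ sufficiently large, every $n$-vertex $H$-minor-free graph of maximum spectral radius contains a spanning book. We determine how large $n$ must be. The worst case over $h$-vertex graphs $H$ is $(c+o(1))^h$ for an explicit constant $c\approx1.1370$. For $K_{s,s}$ the threshold is $(c'+o(1))^s$ with $c'\approx1.1975$, and for $K_h$ it is polynomial in $h$. Our upper bound applies to arbitrary finite families of excluded minors, and its exponent is attained by every complete multipartite graph. We also identify the constant term of the maximum spectral radius, closing the additive gap in the theorem of Zhai, Fang and Lin.

## 1. Introduction

Let $\rho(G)$ be the adjacency spectral radius of $G$. Let $\operatorname{spex}(n,\mathbb H)$ be its maximum over $n$-vertex graphs with no minor in the family $\mathbb H$. Graphs attaining this maximum are *extremal*. The *book* $B_{a,b}$ is the join $K_a\vee\overline{K_b}$.

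By the Robertson–Seymour theorem, we lose nothing by taking $\mathbb H$ finite. Let $\ell$ be the largest order of a member of $\mathbb H$. Choose $H\in\mathbb H$ with least vertex cover number and, subject to that, least order. Put
$$h=|H|,\qquad t=\alpha(H),\qquad s=h-t,\qquad \gamma=s-1,\qquad \mu=\min(s,t),$$
where $\alpha$ is the independence number. As in [10], we assume $\gamma\ge1$. Constants in $O(\cdot)$ are absolute unless subscripted.

### Previous results

For large $n$, the extremal graphs were determined for planar graphs by Tait and Tobin [7], for $K_h$ by Tait [6], and for $K_{s,t}$ by Tait [6] and Zhai and Lin [12]. Byrne, Desai and Tait [1] proved a general theorem for forbidden subgraphs that covers several excluded minors. The best result for arbitrary excluded minors is the following.

**Theorem (Zhai–Fang–Lin [10, Theorem 1.1]).** *For $n$ sufficiently large, every extremal graph contains a spanning $B_{\gamma,n-\gamma}$, and*
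$$\sqrt{\gamma n}+\frac{\gamma-1}2+O_{\mathbb H}(n^{-1/2})\le\operatorname{spex}(n,\mathbb H)\le\sqrt{\gamma n}+\frac{t+\gamma-1}2+O_{\mathbb H}(n^{-1/2}).$$

Let $n_0(\mathbb H)$ be the least positive integer such that the spanning book conclusion holds for all $n\ge n_0(\mathbb H)$. No bound on $n_0$ is stated in [10]. As written, the pigeonhole argument in Section 5 of that paper needs $n\ge2^{\Omega(\gamma h)}$.

Explicit ranges are known in special cases. Examples are $n>400t^6$ for $K_{2,t}$ (Nikiforov [5]) and $n\ge50(300+180k+24k^2)^2$ for graphs of Euler genus at most $k$ [11]. I know of no earlier bound $2^{O(h)}$ for general $H$, and of no earlier superpolynomial lower bound.

### New results

For $1/\sqrt2\le p\le1$ define
$$g(p^2)=-p^2\ln p-(1-p)\ln(2-2p)-(1-p^2)\ln(1+p),$$
with $0\ln0=0$. The ratio $g(\theta)/\theta$ has maximum $\lambda\approx0.1802$, attained at $\theta_*\approx0.669$. The maximum of $g$ is $\kappa\approx0.1284$. Set
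$$f(\theta)=\begin{cases}\lambda\theta,&0\le\theta\le\theta_*,\\ g(\theta),&\theta_*\le\theta\le1,\end{cases}\qquad \Phi(x,y)=y\,f(x/y),\qquad \Phi=\Phi(s,h).$$

Let $\mathcal F$ be the minor-closed class of graphs $F$ for which $K_\gamma\vee F$ is $\mathbb H$-minor-free. Let $\operatorname{ex}_{\mathcal F}(m)$ be the maximum number of edges in an $m$-vertex member of $\mathcal F$.

**Theorem 1.** *There is an absolute constant $C$ such that, if*
$$n\ge h^C\big(\ell^2+s^{C\sqrt\mu}e^{\Phi}\big),$$
*then every extremal graph contains a spanning $B_{\gamma,n-\gamma}$, and*
$$0\le \operatorname{spex}(n,\mathbb H)-\left(\sqrt{\gamma(n-\gamma)}+\frac{\gamma-1}2+\frac{\operatorname{ex}_{\mathcal F}(n-\gamma)}{n-\gamma}\right)\le\frac{2h^2}{\sqrt{\gamma n}}.\tag{1}$$
*Consequently*
$$\operatorname{spex}(n,\mathbb H)=\sqrt{\gamma n}+\frac{\gamma-1}2+\delta+O_{\mathbb H}(n^{-1/2}),$$
*where $\delta=\lim_m\operatorname{ex}_{\mathcal F}(m)/m$ is rational.*

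The exponent $\Phi$ is best possible. Below it, even the leading term $\sqrt{\gamma n}$ is wrong.

**Theorem 2.** *There is an absolute constant $C$ such that, if $H$ is complete multipartite and*
$$9h^3\le n\le s^{-C\sqrt\mu}e^{\Phi},$$
*then $\operatorname{spex}(n,\{H\})\ge\sqrt{(\gamma+1)(n-h)}$, and no extremal graph contains a spanning $B_{\gamma,n-\gamma}$.*

**Corollary 3.**

1. *For every complete multipartite $H$ with $\gamma\ge1$, $\ \ln n_0(H)=\Phi+O(\sqrt\mu\ln s+\ln h)$.*
2. *The maximum of $n_0(H)$ over $h$-vertex graphs is $e^{\kappa h+O(\sqrt h\ln h)}$, where $e^\kappa\approx1.1370$.*
3. *For $2\le s\le t$, $\ \ln n_0(K_{s,t})=\lambda s+O(\sqrt s\ln s+\ln t)$, where $e^\lambda\approx1.1975$.*
4. *If the independence number or the vertex cover number of $H$ is bounded, then $n_0(H)$ is at most polynomial in $h$. In particular, Tait's theorem for $K_h$ holds for $n\ge h^{C'}$, with $C'$ absolute.*

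The polynomial factors are not optimised.

The main new tool is a degree inequality for minor-free bipartite graphs (Lemma 7). It rests on an entropy estimate for random sets (Lemma 5). We then find $\gamma$ vertices of almost full degree and rewire the remaining vertices. That outline follows [6, 7, 10], but our rewiring does not need the absorbing paths of [10]. The constant term follows from the structure by a short perturbation argument and a theorem of Kapadia and Norin [3].

## 2. The exponent

Differentiation gives
$$g'(p^2)=\ln\Big(1+\frac1p\Big)+\frac{\ln(2-2p)}{2p}.$$
Both terms decrease in $p$, the second because $-\ln(1-p)\le p/(1-p)$. Hence $g$ is strictly concave.

The ratio $g(\theta)/\theta$ equals $0.125\ldots$ at $\theta=1/2$, equals $0.18018\ldots$ at $\theta=0.82^2$, and vanishes at $\theta=1$. So $\lambda>0.18$, $1/2<\theta_*<1$ and $g'(\theta_*)=\lambda$. It follows that $f$ is concave and nonnegative, that $f\ge g$ on $[1/2,1]$, and that $\max f=\kappa$. Also $\Phi(s,y)=\lambda s$ for $y\ge s/\theta_*$, and in particular for $y\ge2s$.

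Since $|f'(\theta)|=O(\ln\frac2{1-\theta})$, we have $|f(\theta)-f(\theta')|=O(\varepsilon\ln(2/\varepsilon))$ whenever $|\theta-\theta'|\le\varepsilon\le1$. Thus, for $0\le x\le y$, $0\le x'\le y'$ and $y,y'\in[s,4s]$,
$$|\Phi(x,y)-\Phi(x',y')|=O\big((1+|x-x'|+|y-y'|)\ln s\big).\tag{2}$$

Write $\operatorname{Ent}(p)=-p\ln p-(1-p)\ln(1-p)$. Expanding the logarithms gives
$$g(p^2)=\operatorname{Ent}(p)-(1-p^2)\operatorname{Ent}\Big(\frac1{1+p}\Big)-(1-p)\ln2.\tag{3}$$

## 3. Random sets that meet many disjoint blocks

**Lemma 4.** *Let $a\ge1$ and $0\le m\le a$ be integers, and let $p=m/a$. An $a$-element set has a family of at least $p^2a-6$ disjoint subsets, called blocks, such that a uniformly random $m$-subset meets every block with probability at least $\exp(-af(p^2)-O(\ln 2a))$.*

*Proof.* For $m=0$, take no blocks.

*Case 1: $0<p\le1/2$.* Put $k=\lfloor p^{-2}\rfloor\ge4$ and take $b=\lfloor p^2a\rfloor$ blocks of size $k$. Let $q=1-0.16^{1/k}$. Then
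$$q\le 0.84/\sqrt{k+1}\le0.84p.$$
The first inequality is checked directly for $k=4,5$. For $k\ge6$ it follows from $q\le(\ln6.25)/k$.

Form a set $R$ by taking each element independently with probability $q$. It meets all blocks with probability $0.84^b$. Given this event, each element lies in $R$ with probability at most $q/0.84\le p$. By Markov's inequality, $|R|\le m$ then has conditional probability at least $1/(m+1)$.

Given its size, $R$ is uniform, and the chance of meeting all blocks increases with the size. So a uniform $m$-subset succeeds with probability at least $0.84^b/(m+1)$. This suffices because $-\ln0.84<0.18<\lambda$.

*Patterns.* For the other cases, a *pattern* is a list of reals $\beta_{k,i}\ge0$, for $1\le i\le k\le4$, with at most six nonzero entries and
$$\sum k\beta_{k,i}=1,\qquad\sum i\beta_{k,i}=p.$$
Put $\beta_k=\sum_i\beta_{k,i}$, $b_{k,i}=\lfloor a\beta_{k,i}\rfloor$ and $b_k=\sum_ib_{k,i}$. Take $b_k$ blocks of size $k$ for each $k$. This gives at least $a\sum_k\beta_k-6$ blocks.

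Count the $m$-subsets that, for every $k,i$, meet exactly $b_{k,i}$ of the $k$-blocks in $i$ elements. Since $0\le m-\sum ib_{k,i}\le a-\sum kb_{k,i}$, every such choice inside the blocks extends to an $m$-subset. By Stirling's formula, the count is at least
$$\prod_k\Big(b_k!\prod_i\frac{\binom ki^{b_{k,i}}}{b_{k,i}!}\Big)\ge e^{aE-O(\ln2a)},\qquad E=\sum_{k,i}\beta_{k,i}\ln\frac{\binom ki\beta_k}{\beta_{k,i}}.$$
As $\binom am\le e^{a\operatorname{Ent}(p)}$, it is enough to find a pattern with $\sum_k\beta_k\ge p^2$ and $\operatorname{Ent}(p)-E\le f(p^2)$.

*Case 2: $p\ge1/\sqrt2$.* Take $\beta_{1,1}=2p^2-1$, $\beta_{2,1}=1-p$ and $\beta_{2,2}=p-p^2$. Then $\sum\beta_k=p^2$, and (3) gives $\operatorname{Ent}(p)-E=g(p^2)\le f(p^2)$.

*Case 3: $1/2<p<1/\sqrt2$.* At $p=1/\sqrt2$, the pattern of Case 2 uses only $k=2$. It has $\sum\beta_k=1/2$ and $E>0.5421$. At $p=1/2$, the pattern
$$(\beta_{4,1},\dots,\beta_{4,4})=\tfrac14(0.32,\,0.41,\,0.22,\,0.05)$$
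has $\sum\beta_k=1/4$ and $E>0.674$.

For intermediate $p$, take the convex combination of these two patterns. By convexity, $\sum\beta_k\ge p^2$. The two patterns use different block sizes, so $E$ is an affine function of $p$.

The concave function $\operatorname{Ent}(p)-0.18p^2$ lies below its tangent at $p=0.6$. That tangent is less than $0.671$ at $1/2$ and less than $0.5417$ at $1/\sqrt2$. Hence $\operatorname{Ent}(p)-E\le0.18p^2\le f(p^2)$ on the whole interval. ∎

We now pass to arbitrary distributions.

**Lemma 5.** *Let $|X|\le\min(h,4s)$. Let $S$ be a random subset of $X$ such that $|S|\ge s$ always and $\sum_{u\in X}\Pr(u\in S)^2\ge s-2$. Then there are $s$ fixed disjoint subsets of $X$ such that $S$ meets all of them with probability at least*
$$\pi_0:=s^{-C_0\sqrt\mu}e^{-\Phi},$$
*where $C_0>0$ is an absolute constant.*

*Proof.* Put $a=|X|$, $J=\lceil\sqrt\mu\,\rceil$, $p_u=\Pr(u\in S)$ and $q_u=1-p_u$. Then $\sum q_u\le a-s\le3\mu$.

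Partition $X$ into the classes $X_j=\{u:\lfloor Jq_u\rfloor=j\}$ for $0\le j\le J$, ignoring empty ones. Let $a_j=|X_j|$, and let $\bar p_j$ be the mean of $p_u$ on $X_j$. The mean minimises the sum of squared deviations, so
$$\sum_up_u^2-\sum_ja_j\bar p_j^{\,2}\le\sum_j\sum_{u\in X_j}(q_u-j/J)^2\le\frac1J\sum_uq_u\le3J.$$

By convexity, $Q=\sum_j|S\cap X_j|^2/a_j$ has expectation at least $s-2-3J$. Since $0\le Q\le4s$, we have $Q\ge s-3-3J$ with probability at least $1/(4s)$. There are at most $(4s+1)^{J+1}$ possible vectors $(|S\cap X_j|)_j$. So there are integers $0\le m_j\le a_j$ for which the event
$$\mathcal A=\{|S\cap X_j|\ge m_j\text{ for all }j\}$$
has probability at least $s^{-O(J)}$, and $s':=\sum_jm_j^2/a_j\ge s-3-3J$.

Decreasing one $m_j$ by $1$ decreases $s'$ by less than $2$ and can only enlarge $\mathcal A$. We may therefore also assume $s'\le s$.

Apply Lemma 4 to each pair $(a_j,m_j)$, and place the blocks in $X_j$ by independent uniformly random permutations. In total there are at least $s-O(J)$ blocks. Each fixed outcome $S$ in $\mathcal A$ meets all of them with probability at least
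$$\exp\Big(-\sum_ja_jf(m_j^2/a_j^2)-O(J\ln s)\Big).$$
Let $h'=\min(h,4s)$, so that $\Phi(s,h')=\Phi$. Apply Jensen's inequality, putting the spare weight $h'-a$ at $0$, and then (2):
$$\sum_ja_jf(m_j^2/a_j^2)\le\Phi(s',h')\le\Phi+O(J\ln s).$$

Average over the permutations and discard any surplus blocks. We obtain fixed disjoint sets $P_1,\dots,P_b$, with $s-O(J)\le b\le s$, all met by $S$ with probability at least $s^{-O(J)}e^{-\Phi}$.

For each successful $S$, choose one element of each $S\cap P_i$ and a set $R$ of $s-b$ further elements of $S$. This is possible because $|S|\ge s$. Fix the most likely $R$, which costs a factor of at most $a^{s-b}=s^{O(J)}$. The sets $P_i\setminus R$ and the singletons of $R$ are as required. ∎

## 4. A degree inequality for minor-free bipartite graphs

Put $N=\lceil10h^2/\pi_0\rceil$.

**Lemma 6.** *Let $G$ be bipartite with sides $X,Y$, where $|Y|\ge N$, and put $p_u=\deg(u)/|Y|$ for $u\in X$. Suppose that every vertex of $Y$ has degree at least $s$, that every $p_u\ge0.55$, and that $\sum p_u^2\ge s-2$. Then $G$ has a $B_{s,t}$ minor.*

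*Proof.* Any two vertices of $X$ have at least $|Y|/10\ge h^2\ge\binom h2+t$ common neighbours. So any set of at most $h$ vertices of $X$ can be made a clique by contracting paths of length two through distinct vertices of $Y$. We can do this while avoiding any $t$ prescribed vertices of $Y$.

If $|X|\ge h$, this gives a $K_h$ minor, and $K_h\supseteq B_{s,t}$. So assume $|X|<h$.

If $|X|\le4s$, apply Lemma 5 to the neighbourhood of a uniformly random vertex of $Y$.

Otherwise, fix $X'\subset X$ of size $4s$. Vertices of $Y$ have on average at least $0.55|X'|$ neighbours in $X'$, so at least $|Y|/10$ of them have at least $2s$. Apply Lemma 5 to the neighbourhood in $X'$ of a uniformly random such vertex. Its hypothesis holds because, by Cauchy–Schwarz, the squared marginals sum to at least $(2s)^2/(4s)=s$.

In both cases we obtain $s$ disjoint subsets of $X$ and at least $\pi_0|Y|/10\ge t$ vertices of $Y$ with a neighbour in each subset. Keep $t$ of these vertices, make $X$ a clique without using them, and contract each of the $s$ subsets. The result contains $B_{s,t}$. ∎

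Let $r=2-1/(5s)$, so $1.9\le r<2$. For a bipartite graph with sides $X,Y$, define
$$W(X,Y)=|Y|^{1-r}\sum_{u\in X}\deg_Y(u)^r,\qquad W(X,\varnothing)=0.$$
Taking $r$ slightly below $2$ is what will yield stability in Section 5.

**Lemma 7.** *Every $B_{s,t}$-minor-free bipartite graph with sides $X,Y$ satisfies*
$$W(X,Y)\le\gamma|Y|+N|X|+|X|^2.$$

*Proof.* Convexity of $z^r$ gives, for every partition $Y=Y_1\cup Y_2$,
$$W(X,Y)\le W(X,Y_1)+W(X,Y_2).\tag{4}$$
In particular, deleting $v\in Y$ lowers $W$ by at most $\deg(v)$. Deleting $u\in X$ lowers $W$ by $|Y|^{1-r}\deg(u)^r\le\deg(u)$.

We use induction on $|X|+|Y|$. The claim is trivial if a side is empty. By the two deletion bounds, we may assume that all degrees in $Y$ are at least $s$ and all degrees in $X$ exceed $N$.

Let $u$ have least degree among the vertices of $X$. Let $Y'$ be its neighbourhood, and let $X'$ be the set of vertices with a neighbour in $Y'$.

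*Case 1: some $w\in X'$ has fewer than $0.55|Y'|$ neighbours in $Y'$.* Then $w\ne u$. Let $v$ be a common neighbour of $u$ and $w$, and identify $u$ with $w$. The new vertex has degree at least $\deg(w)+0.45\deg(u)$. Since $\deg(w)\ge\deg(u)$ and $1.45^{1.9}>2$,
$$(\deg(w)+0.45\deg(u))^r-\deg(w)^r\ge(1.45^r-1)\deg(u)^r\ge\deg(u)^r.$$
So the identification does not lower $W$. Now delete $v$, which lowers $W$ by at most $|X|$.

The resulting graph is a minor of the original one, since it is obtained by contracting the path $uvw$ and deleting edges. Induction finishes this case, as $(|X|-1)^2+|X|\le|X|^2$.

*Case 2: $p_w:=\deg_{Y'}(w)/|Y'|\ge0.55$ for every $w\in X'$.* Lemma 6, applied to the subgraph on $X'\cup Y'$, gives $\sum p_w^2<s-2$. Therefore
$$W(X,Y')=|Y'|\sum_{w\in X'} p_w^r\le2^{1/(5s)}(s-2)|Y'|\le(1+1/s)(s-2)|Y'|\le\gamma|Y'|.$$
Since $u$ has no neighbour outside $Y'$, we have $W(X,Y\setminus Y')=W(X\setminus\{u\},Y\setminus Y')$. Induction and (4) complete the proof. ∎

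## 5. Proof of Theorem 1

By the Kostochka–Thomason theorem [4, 8], $K_h$-minor-free graphs have average degree $O(h\sqrt{\ln h})$. Fix an integer $D$, with $1000h\le D=O(h^2)$, such that each of these graphs has a vertex of degree at most $D$.

Every $B_{s,t}$-minor-free graph then has an orientation with outdegrees at most $D$. This has two standard consequences (for the second, compare [2]):

- every vertex set $R$ spans at most $D|R|$ edges;
- every subgraph of maximum degree $\Delta$ has spectral radius at most $2\sqrt{D\Delta}$.

To see the second, write the adjacency matrix as $P+P^{\mathsf T}$, where $P$ has row sums at most $D$ and column sums at most $\Delta$.

We prove Theorem 1 for
$$n\ge D^{30}(N+\ell^2).\tag{5}$$
This follows from the hypothesis of the theorem if $C$ is large enough.

### 5.1 Stability

**Lemma 8.** *Assume (5). Let $G$ be an $n$-vertex $B_{s,t}$-minor-free graph with $\rho(G)\ge\sqrt{\gamma(n-\gamma)}$. Then some $\gamma$ vertices of $G$ have at least $(1-D^{-2})n$ common neighbours.*

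*Proof.* Put $\eta=D^{-4}$. Let $X$ be the set of vertices of degree greater than $\eta^2n/D$, and let $Y=V(G)\setminus X$. Then $|X|\le2D^{10}$, and
$$|X|\le\Lambda:=N|X|+|X|^2\le6D^{20}N\le\frac{\eta^2n}{2D}.$$

The graph $G[X]\cup G[Y]$ has maximum degree at most $\eta^2n/D$, so its spectral radius is at most $2\eta\sqrt n$. Hence the $X\times Y$ biadjacency matrix $M$ has operator norm
$$\|M\|\ge\sqrt{\gamma n}-\gamma-2\eta\sqrt n\ge(\sqrt\gamma-3\eta)\sqrt n.$$
Choose a nonnegative unit vector $y$ on $X$ such that $z=M^{\mathsf T}y$ has norm $\|M\|$. Then $\sum_vz_v^2\ge(1-6\eta)\gamma n$.

Let $Y_0=\{v\in Y:z_v^2>\gamma+\eta\}$. Cauchy–Schwarz and Lemma 7 give
$$(\gamma+\eta)|Y_0|^2\le\Big(\sum_{v\in Y_0}z_v\Big)^2\le\sum_{u\in X}\deg_{Y_0}(u)^2\le|Y_0|\,W(X,Y_0)\le|Y_0|(\gamma|Y_0|+\Lambda).$$
Thus $|Y_0|\le\Lambda/\eta$. Since $z_v^2\le\deg_X(v)$,
$$\sum_{v\in Y_0}z_v^2\le D(|X|+|Y_0|)\le2D\Lambda/\eta\le\eta n.$$

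Summing over $Y\setminus Y_0$ now shows that $\sum_vz_v\ge(1-7\eta)\gamma n/\sqrt{\gamma+\eta}$. Put $p_u=\deg_Y(u)/n$ for $u\in X$. Since $\sum_vz_v=n\sum_uy_up_u$, Cauchy–Schwarz and a second use of Lemma 7 give
$$(1-15\eta)\gamma\le\sum p_u^2\le\sum p_u^r\le\frac{W(X,Y)}n\le\gamma+\eta.\tag{6}$$

For $0\le p\le1$ we have $p^r-p^2\ge p^2(1-p)/(5s)$. So (6) implies
$$\sum p_u^2(1-p_u)\le\xi:=80h^2\eta.$$
Let $L=\{u\in X:p_u\ge1/2\}$. Then
$$\sum_{u\in L}(1-p_u)\le4\xi,\qquad\sum_{u\in X\setminus L}p_u^2\le2\xi.$$

Thus $|L|$ is within $8\xi$ of $\sum p_u^2$, which by (6) is within $\xi$ of $\gamma$. As $9\xi<1$, we get $|L|=\gamma$. At most $4\xi n\le n/D^2$ vertices fail to be adjacent to all of $L$. ∎

### 5.2 The spanning book

Let $G$ be extremal and put $\rho=\rho(G)$. Since $H\subseteq B_{s,t}$, the graph $G$ is $B_{s,t}$-minor-free. The vertex cover number does not increase under taking minors, so $B_{\gamma,n-\gamma}$ is $\mathbb H$-minor-free. Hence $\rho^2\ge\gamma(n-\gamma)\ge\gamma n/2$.

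Let $L$ be the set of $\gamma$ vertices from Lemma 8, and let $U$ be their common neighbourhood. Put $Z=V(G)\setminus(L\cup U)$, so $|Z|\le n/D^2$. We must show that $Z=\varnothing$ and that $L$ is a clique.

As in [10], every $v\notin L$ has at most $t$ neighbours in $U$. Indeed, if $v$ had $t+1$, we could contract one of them into $v$, and contract a further vertex of $U$ into each vertex of $L$. This would produce $B_{s,t}$.

**Eigenvector entries.** Let $x\ge0$ be an eigenvector for $\rho$ with largest entry $1$. Write $x(R)=\sum_{w\in R}x_w$.

For $v\notin L$, let $R$ consist of $Z$ and the neighbours of $v$ in $U$. Then $|R|\le2n/D^2$. Each vertex of $R$ has at most $h$ neighbours outside $Z$. Hence
$$\rho\,x(R)\le\sum_{w\in R}\deg(w)\le(h+2D)|R|\le6n/D\le12\rho^2/D.$$
All neighbours of $v$ lie in $L\cup R$, so
$$x_v\le\gamma/\rho+12/D\le13/D\le1/(10h).$$

The entry $1$ is therefore attained at some $u^*\in L$. For $u\in L$, every neighbour of $u^*$ that is not adjacent to $u$ lies in $L\cup Z$. So $\rho(1-x_u)\le\gamma+x(Z)$, and $x_u\ge1-13/D\ge0.9$. Put $\sigma=x(L)$, so that $0.9\le\sigma\le\gamma$.

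**A competitor.** At most $(t+t^2)|Z|\le n/10^6$ vertices of $U$ are within distance two of $Z$ in $G-L$. Choose a set $T$ of $\gamma+\ell$ other vertices of $U$. Let $F=G[U\setminus T]$, and define
$$G'=K_\gamma\vee\big(F\cup(|T|+|Z|)K_1\big).$$
Here the clique is placed on $L$, and the added isolated vertices are $T\cup Z$.

We claim that $G'$ is $\mathbb H$-minor-free. Consider a minor model of a member of $\mathbb H$ in $G'$. Each branch set that meets $L$ can be shrunk to one vertex of $L$, since these vertices are dominating. Every other branch set lies in $F$ or is a single vertex of $T\cup Z$.

So the model lies in a copy of $K_\gamma\vee(F\cup\ell K_1)$. But this graph is a minor of $G$: contract one vertex of $T$ into each vertex of $L$, then delete what is not needed. This contradiction proves the claim.

**Comparison.** We pass from $G$ to $G'$ in four steps and track the quadratic form $x^{\mathsf T}(A-\rho I)x$, where $A$ is the current adjacency matrix. Its initial value is $0$.

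*Step 1: delete $Z$.* For $v\in Z$, let $b_v$ be the total weight of the neighbours of $v$ outside $Z$. By the eigenvalue equations, the form becomes $-\sum_{v\in Z}x_vb_v$.

Each $v\in Z$ misses a vertex of $L$, so
$$0\le b_v\le\sigma-0.9+t/(10h)\le\sigma-0.8.$$
Moreover, $(\rho I-A(G[Z]))\,x|_Z=b$ and
$$\rho(G[Z])^2\le2D|Z|\le\frac{4\rho^2}{D\gamma}\le(0.8\rho/\gamma)^2.$$
Using $\sigma-0.8\le\sigma(1-0.8/\gamma)$, we obtain
$$\sum_{v\in Z}x_vb_v\le\frac{|Z|(\sigma-0.8)^2}{\rho(1-0.8/\gamma)}\le\frac{|Z|\,\sigma(\sigma-0.8)}\rho.$$

*Step 2: reinsert $Z$.* Give each vertex of $Z$ the neighbourhood $L$ and the new weight $\sigma/\rho$. This adds $|Z|\sigma^2/\rho$. The form is now at least $0.8\sigma|Z|/\rho\ge0.7|Z|/\rho$.

*Step 3: make $L$ a clique.* Each new edge adds at least $2(0.9)^2>1$.

*Step 4: delete the edges of $G-L$ that meet $T$.* There are at most $t|T|\le2\ell h$ such edges. By the choice of $T$, their ends lie in $U$ and have no neighbours in $Z$. These ends have degree at most $h$ in $G$, and hence weight at most $h/\rho$. The loss is at most $4\ell h^3/\rho^2$, which is less than $0.7/\rho$ by (5).

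If $Z\ne\varnothing$ or $L$ is not a clique, the final value is positive. Then $\rho(G')>\rho$, contradicting extremality. So $G$ contains a spanning $B_{\gamma,n-\gamma}$.

### 5.3 The constant term

Put $m=n-\gamma$. We have shown that $\operatorname{spex}(n,\mathbb H)$ is the maximum of $\rho(K_\gamma\vee F)$ over $m$-vertex graphs $F\in\mathcal F$. Each such $F$ has maximum degree less than $t$, since otherwise $K_\gamma\vee F\supseteq B_{s,t}$.

Write the adjacency matrix of $K_\gamma\vee F$ as $A_0+A_1$, where $A_0$ belongs to $K_{\gamma,m}$ and $A_1$ to the disjoint union $K_\gamma\cup F$. Then $\|A_1\|\le h$. The matrix $A_0$ has one positive eigenvalue, $\rho_0=\sqrt{\gamma m}$. Its unit eigenvector $v$ satisfies
$$\nu:=v^{\mathsf T}A_1v=\frac{\gamma-1}2+\frac{e(F)}m.$$
The Rayleigh principle gives $\rho(K_\gamma\vee F)\ge\rho_0+\nu$.

Conversely, write a unit vector as $z=av+bw$, where $w\perp v$ is a unit vector. Then
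$$z^{\mathsf T}(A_0+A_1)z\le(1-b^2)(\rho_0+\nu)+2|b|h+b^2h\le\rho_0+\nu+\frac{h^2}{\rho_0-h}.$$
Since $\rho_0-h\ge\sqrt{\gamma n}/2$, maximising over $F$ proves (1).

Kapadia and Norin [3, Theorems 1.1 and 1.3] proved that every proper minor-closed class $\mathcal F$ has a rational limiting density $\delta$, and that $\operatorname{ex}_{\mathcal F}(m)-\delta m$ is eventually periodic. In particular this difference is bounded. The last assertion of Theorem 1 now follows from (1). ∎

## 6. Proof of Theorem 2

Put
$$k=\lceil\sqrt\mu\,\rceil,\qquad h'=\min(h,s/\theta_*),\qquad a=\lfloor h'\rfloor-k.$$
Then $s\le h'\le2s$ and $\Phi(s,h')=\Phi$.

If $a\le s$, then (2) and $\Phi(s,s)=0$ give $\Phi=O(k\ln s)$. In that case the stated range of $n$ is empty for large $C$. So assume $a>s$. Note that $a-s\le\mu$ and $s/a\ge\theta_*$.

Let $m=\lceil\sqrt{as}\,\rceil$ and $j=a-m$, so $0\le j\le a-s$. Form a random bipartite graph with sides $X,Y$, where $|X|=a$ and $|Y|=n-a$. Each vertex of $Y$ independently chooses a uniformly random $m$-subset of $X$ as its neighbourhood.

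**Few vertices meet all parts of any partition.** Fix a partition of $X$ into $s$ nonempty parts, of sizes $c_1,\dots,c_s$. An $m$-subset meets every part exactly when its complement contains no whole part. The number of such subsets is the coefficient of $z^j$ in
$$\prod_{i=1}^s\big((1+z)^{c_i}-z^{c_i}\big).$$
For $0\le i<c$ we have $\binom ci=\frac c{c-i}\binom{c-1}i\le2^i\binom{c-1}i$. So the product is coefficientwise at most $(1+2z)^{a-s}$.

A given vertex of $Y$ therefore has a neighbour in every part with probability at most
$$\pi=2^j\binom{a-s}j\Big/\binom aj.$$
Apply Stirling's formula, then (3) with $p=\sqrt{s/a}$, and then (2). This gives
$$\ln\pi=-a\,g(s/a)+O(\ln s)=-\Phi+O(k\ln s).$$
For $C$ large enough, the hypothesis on $n$ yields $n\pi<(2s)^{-2k}$.

A partition of $X$ into $s$ parts is determined by a spanning forest with $a-s$ edges. So there are at most $a^{2(a-s)}\le(2s)^{2\mu}$ partitions. Since $(2s)^{2\mu}(n\pi)^k<1$, some outcome $G$ has the following property:

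> There do not exist $s$ disjoint subsets of $X$ and $k$ vertices of $Y$ such that each of these vertices has a neighbour in each of these subsets.

Here we use that disjoint nonempty subsets can be enlarged to a partition of $X$.

**The graph $G$ has no $H$ minor.** A model of $H$ has $h$ branch sets, and at most $a\le h-k$ of them meet $X$. Since $Y$ is independent, some $k$ branch sets are single vertices of $Y$. They are pairwise nonadjacent, so they represent vertices in one part of $H$.

At least $h-t=s$ vertices of $H$ lie outside that part. Each of our $k$ vertices has a neighbour in each of the corresponding branch sets, and these neighbours lie in $X$. This contradicts the property above.

**The graph $G$ beats every admissible graph with a spanning book.** Using a test vector that is constant on each side,
$$\rho(G)\ge\frac{e(G)}{\sqrt{a(n-a)}}=m\sqrt{\frac{n-a}a}\ge\sqrt{s(n-h)}.$$
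For $n\ge9h^3$ we have $2h\sqrt{\gamma n}\le2n/3$ and $2h^2<n/3$. Hence
$$s(n-h)\ge\gamma n+n-h^2>(\sqrt{\gamma n}+h)^2.$$
On the other hand, the decomposition $A_0+A_1$ of Section 5.3 is valid for every $n$. It shows that an $H$-minor-free graph with a spanning $B_{\gamma,n-\gamma}$ has spectral radius at most $\sqrt{\gamma n}+h$. No such graph is extremal. ∎

## 7. Proof of Corollary 3

For a single graph $H$ we have $\ell=h$. So Theorem 1 gives
$$\ln n_0(H)\le\Phi+O(\sqrt\mu\ln s+\ln h).\tag{7}$$

1. If the range in Theorem 2 contains an integer, its largest integer gives the matching lower bound. Otherwise $\Phi=O(\sqrt\mu\ln s+\ln h)$, and the lower bound is trivial.

2. We always have $\Phi\le\kappa h$, so (7) gives the upper bound. For the lower bound, apply part 1 to the complete multipartite graph $B_{s,h-s}$, with $s/h$ within $1/h$ of the point where $f$ is largest.

3. Here $s/h\le1/2<\theta_*$, so $\Phi=\lambda s$. Apply part 1.

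4. We have $\Phi\le\lambda s$. From $f(1)=0$ and the continuity estimate of Section 2, we also have $\Phi=O(t\ln h)$. If $\mu$ is bounded, (7) therefore gives $\ln n_0(H)=O(\ln h)$. For $H=K_h$, adding any edge to $B_{h-2,n-h+2}$ creates a $K_h$. So this book is the unique extremal graph for all $n\ge n_0(K_h)$, which is Tait's theorem. ∎

**A note on methods.** Contracting vertices of the large side of an unbalanced bipartite graph into the small side, as in Lemmas 6 and 7, is a standard device in extremal minor theory; compare [9].
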